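\documentclass[leqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\CT}{CT}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Hall--Littlewood structure constants]{Hall--Littlewood structure constants and quivers\\ Negative parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f^\lambda_{\mu\nu}(t)$ be the structure constants of the Hall--Littlewood basis. They are non-negative for $0\le t<1$, and a question of Matveev asks whether this remains true for $-1<t\le 0$. It is shown that the answer is no. A closed formula is obtained for every structure constant whose Littlewood--Richardson coefficient equals two. Such a constant is positive for $t_0<t<1$, where $t_0=-0.7548\ldots$ is the real root of $t^3-t^2+1$. The bound is exact: the constant attached to the Euclidean quiver $\tilde E_8$ is negative for all $-1\le t<t_0$.
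\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsubsection{}
This paper concerns the sign of the polynomials $f^\lambda_{\mu\nu}(t)$ defined by
\[
P_\mu(x;t)\,P_\nu(x;t)=\sum_\lambda f^\lambda_{\mu\nu}(t)\,P_\lambda(x;t),
\]
where $P_\lambda$ is the Hall--Littlewood function. After the substitution $t=p^{-1}$ and multiplication by a power of $p$ they become the Hall polynomials. The value $f^\lambda_{\mu\nu}(0)$ is the Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}$.

The formulas of Schwer \cite{Schwer} and Ram \cite{Ram} show that $f^\lambda_{\mu\nu}(t)\ge0$ for $0\le t<1$. In his proof of the Kerov conjecture, Matveev \cite[1.2]{Matveev} reported experiments suggesting that the structure constants $f^\lambda_{\mu\nu}(q,t)$ of the Macdonald functions are non-negative on both squares $0\le q,t<1$ and $-1<q,t\le0$, and he stated this as an open question. For Hall--Littlewood functions, that is for $q=0$, it is the question whether $f^\lambda_{\mu\nu}(t)\ge0$ for $-1<t<0$.

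\subsubsection{}
The answer is given by the following theorem (cf.\ \ref{Examples}, \ref{Cor}). Let $t_0=-0.7548\ldots$ be the only real root of $t^3-t^2+1$.

\begin{theorem}\indent\par
\begin{enumerate}
\item One has
\begin{align*}
f^{(4,3,2,1)}_{(3,2,1),\,(2,2)}(t)&=2-2t^2+t^3,\\
f^{(6,5,4,3,2,1)}_{(4,4,2,2),\,(3,3,3)}(t)&=(1-t)(2-t)(1-t^2+t^3).
\end{align*}
The first polynomial is negative near $t=-1$. The second is negative for all $-1\le t<t_0$.
\item If $c^\lambda_{\mu\nu}\le 2$, then $f^\lambda_{\mu\nu}(t)\ge0$ for $t_0\le t\le1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Non-negativity of the Macdonald structure constants fails on an open set containing the two segments $\{0\}\times(-1,t_0)$ and $(-1,t_0)\times\{0\}$. In particular it fails for Hall--Littlewood functions and for $q$-Whittaker functions.
\end{corollary}

The paper does not decide whether $t_0$ is also the threshold when $c^\lambda_{\mu\nu}\ge3$, and it proves nothing new about the square $0\le q,t<1$.

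\subsubsection{}
Both parts of the theorem come from one formula (Theorem \ref{Main}). If $c^\lambda_{\mu\nu}=2$, then up to a product of factors $(1-t^j)^{\pm1}$ the polynomial $f^\lambda_{\mu\nu}(t)$ is equal to
\[
\sum_{i=1}^3\ \prod_{a=1}^{k_i}\frac1{1-t^{d_{ia}}}\;-\;\frac1{1-t}
\]
for certain positive integers $d_{ia}$ and $k_1\le k_2\le k_3$. Either $k_1=1$, or the triple $(k_1,k_2,k_3)$ is bounded termwise by $(2,3,5)$. The two examples correspond to $(2,3,4)$ and $(2,3,5)$ with all $d_{ia}=1$.

The proof has three steps. The structure constant is written as an equivariant Euler characteristic on the space of representations of a star-shaped quiver. Next the unstable representations are shown to contribute nothing. Finally, for $c^\lambda_{\mu\nu}=2$ the semistable representations are fibered over a projective line, and the three products in the formula are the contributions of three fibers.

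\subsubsection{}
Section \ref{HL} recalls the properties of Hall--Littlewood functions that are needed. The first two steps of the proof, which apply to every triple of partitions, occupy Section \ref{Quivers}. The last step and the examples are in Section \ref{Line}. In the Appendix the first example is recomputed from the Pieri rule alone, so the negative answer can be checked without reading the rest.

\subsubsection{}
Several general expressions for $f^\lambda_{\mu\nu}(t)$ are known. Besides those of \cite{Schwer,Ram} there are sums over Littlewood--Richardson tableaux \cite[II.4]{Macdonald}, puzzles \cite{WZ} and honeycombs \cite{ZJ}. None of them displays the sign for $t<0$. At $t=-1$ the constants are non-negative if all three partitions are strict \cite{Stembridge}; in both examples above one of the factors is not strict. When $c^\lambda_{\mu\nu}=1$ the constant is a product, even for Macdonald functions \cite{Safonkin}. Thus $c^\lambda_{\mu\nu}=2$ is the first case in which a sign change can be expected.

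\subsubsection{}
The tools used below have the following origins. Star-shaped quivers were applied to Littlewood--Richardson coefficients by Derksen and Weyman \cite{DW}. The iterated Cauchy kernel in \ref{Star} is the case $q=0$ of the integral representation of Awata, Odake and Shiraishi \cite{AOS}. The weight argument in \ref{Semistable} is the one by which Teleman \cite{Teleman} extended his quantization theorem to differential forms. The projective line is provided by a theorem of Ikenmeyer \cite{Ikenmeyer} and Sherman \cite{Sherman}. The bound on the number of special fibers is deduced from a theorem of Paquette and Weyman \cite{PW}.

\subsubsection{}
All varieties are complex, and $(t)_m=(1-t)(1-t^2)\cdots(1-t^m)$. Identities are proved between formal series in $t$. Both sides of the final identities are rational functions, which are then evaluated at real $t$.

\tableofcontents

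\section{Hall--Littlewood functions}\label{HL}

All the facts in this section can be found in \cite[III.2--III.4, VI.9]{Macdonald}.

\subsection{Laurent polynomials}
Let $\kappa=(\kappa_1\ge\dots\ge\kappa_n)\in\Z^n$. The Laurent polynomial $P_\kappa$ in $x_1,\dots,x_n$ is defined for such $\kappa$ by the rule $P_{\kappa+(1^n)}=x_1\cdots x_nP_\kappa$. One has $P_\kappa(x^{-1})=P_{\kappa^*}(x)$, where $\kappa^*=(-\kappa_n,\dots,-\kappa_1)$. Let $m_i(\kappa)$ be the number of entries of $\kappa$ equal to $i$, and put
\[
b_\kappa=\prod_{i\ge1}(t)_{m_i(\kappa)},\qquad
b^{(n)}_\kappa=\prod_{i\in\Z}(t)_{m_i(\kappa)} .
\]
The Cauchy identity is
\begin{equation}\label{Cauchy}
\prod_{i,j}\frac{1-tx_iy_j}{1-x_iy_j}=\sum_\kappa b_\kappa P_\kappa(x)P_\kappa(y),
\end{equation}
the sum being over partitions.

\subsection{Orthogonality}
For a symmetric Laurent polynomial $F$ let
\[
I_n(F)=\frac1{n!}\CT\Biggl(F\cdot
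\frac{\prod_{i\ne j}(1-x_i/x_j)}{\prod_{i,j}(1-tx_i/x_j)}\Biggr),
\]
where $\CT$ is the constant term. If $F$ is the character of a $GL_n$-module $V$, the Weyl integration formula gives $I_n(F)=\sum_kt^k\dim(V\otimes S^k\mathfrak{gl}_n)^{GL_n}$. The orthogonality relation reads
\begin{equation}\label{Orth}
I_n(P_\kappa P_{\eta^*})=\delta_{\kappa\eta}/b^{(n)}_\kappa .
\end{equation}
Hence for partitions $\lambda,\mu,\nu$ of length at most $n$
\begin{equation}\label{Triple}
f^\lambda_{\mu\nu}(t)=b^{(n)}_\lambda\,I_n(P_\mu P_\nu P_{\lambda^*}).
\end{equation}

\section{Quivers and Euler characteristics}\label{Quivers}

\subsection{Representations}
Let $Q$ be a quiver without oriented cycles and with vertex set $I$. For a dimension vector $\alpha$ let
\[
R_\alpha=\bigoplus_{i\to j}\Hom(\C^{\alpha_i},\C^{\alpha_j}),\qquad
G_\alpha=\prod_{i\in I}GL_{\alpha_i}.
\]
The Euler form is $\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_{i\to j}\alpha_i\beta_j$. It equals $\dim\Hom-\dim\Ext^1$ on representations. Its symmetrization is $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$.

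An element $\sigma\in\Z^I$ is viewed both as the character $\prod_i\det_i^{\sigma_i}$ and as the linear form $\beta\mapsto\sum_i\sigma_i\beta_i$. Stability always refers to the slope $-\sigma(\beta)/\sum_i\beta_i$. By King \cite{King}, the semistable locus has a projective good quotient
\[
\pi:R^{ss}_\alpha\to M_\alpha ,
\]
whose points are the isomorphism classes of polystable representations. If $\sigma(\alpha)=0$, then $M_\alpha$ is the projective spectrum of $\bigoplus_N(\C[R_\alpha]\otimes\sigma^N)^{G_\alpha}$.

\subsection{Two series}\label{Series}
Write $\Lambda_{-t}=\sum_k(-t)^k\Lambda^k$ and $S_t=\sum_kt^kS^k$. These operations turn sums into products in $K$-theory, and $\Lambda_{-t}V\cdot S_tV=1$. Let a reductive group $G$ with Lie algebra $\mathfrak g$ act on a smooth variety $X$ which has a projective good quotient. For an equivariant vector bundle $\mathcal E$ put
\[
\chi_G(X,\mathcal E)=\sum_i(-1)^i\dim H^i(X,\mathcal E)^G .
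\]
For a character $\sigma$ of $G$ define
\[
\Omega_t(X,G)=\Lambda_{-t}T^*X\cdot S_t\mathfrak g^*,\qquad
\chi_t(X,G;\sigma)=\chi_G\bigl(X,\Omega_t(X,G)\otimes\sigma\bigr)\in\Z[[t]].
\]
Since $Q$ has no oriented cycles, some central cocharacter of $G_\alpha$ has only positive weights on $R_\alpha$. So the good quotient of $R_\alpha$ is a point, and
\begin{equation}\label{Acyclic}
\chi_t(R_\alpha,G_\alpha;1)=\sum_kt^k\dim(S^k\mathfrak g_\alpha^*)^{G_\alpha}
=\prod_i\frac1{(t)_{\alpha_i}} .
\end{equation}

Let $[X]$ be the virtual Poincar\'e polynomial of a variety $X$, normalized by $[\mathbb A^1]=t^{-1}$. It is additive in stratifications, multiplicative in Zariski locally trivial fibrations, and unchanged by bijective morphisms. For a locally closed subset $X\subset R_\alpha$ put
\[
\vol(X)=t^{\dim R_\alpha-\dim G_\alpha}\,[X]/[G_\alpha].
\]
As $[GL_m]=t^{-m^2}(t)_m$, the series $\vol(R_\alpha)$ is equal to \eqref{Acyclic}.

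\subsection{The quiver of a triple of partitions}\label{Star}
Let $\lambda,\mu,\nu$ have length at most $n$, with $|\lambda|=|\mu|+|\nu|$. Start with a central vertex of dimension $n$. For each $\kappa$ among $\mu,\nu,\lambda^*$, let $r_1<\dots<r_s$ be the indices $r<n$ with $\kappa_r>\kappa_{r+1}$, and attach to the center a leg
\[
\C^n\to\C^{r_s}\to\dots\to\C^{r_1}.
\]
This defines a quiver $Q$ and a dimension vector $\alpha$. Let $\sigma$ have the component $\kappa_r-\kappa_{r+1}$ at the vertex $\C^r$ of the leg of $\kappa$, and the component $\mu_n+\nu_n-\lambda_1$ at the center. Then $\sigma(\alpha)=0$. Multiplying the three partitions by $N\ge1$ changes neither $Q$, $\alpha$ nor $b^{(n)}_\lambda$, and replaces the character $\sigma$ with $\sigma^N$.

\begin{proposition}
For $N\ge1$ one has
$f^{N\lambda}_{N\mu,N\nu}(t)=b^{(n)}_\lambda\,\chi_t(R_\alpha,G_\alpha;\sigma^N)$.
In particular $c^{N\lambda}_{N\mu,N\nu}=\dim(\C[R_\alpha]\otimes\sigma^N)^{G_\alpha}$.
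\end{proposition}

\begin{proof}
One may assume $N=1$. The series $\chi_t$ is obtained by applying $I_{\alpha_i}$, at every vertex $i$, to the character of $\C[R_\alpha]\otimes\Lambda_{-t}R_\alpha^*\otimes\sigma$. An arrow $\C^l\to\C^k$, with variables $x$ at its source and $y$ at its target, contributes to this character the factor
\[
K(x,y)=\prod_{i,j}\frac{1-tx_i/y_j}{1-x_i/y_j}.
\]
If $\eta$ is a partition with exactly $k$ positive parts, then $b_\eta=b^{(k)}_\eta$. So \eqref{Cauchy} and \eqref{Orth} give
\[
I_k\bigl(K(x,y)P_\eta(y)\bigr)=P_\eta(x).
\]
Apply this along the leg of $\kappa$, starting from its end. After multiplication by the component of $\sigma$, the function at the vertex $\C^r$ is $P_\eta$ with $\eta=(\kappa_1-\kappa_{r+1},\dots,\kappa_r-\kappa_{r+1})$, and this $\eta$ has exactly $r$ positive parts. The leg therefore delivers $P_{\kappa-\kappa_n(1^n)}$ to the center. The product of the three legs and the central component of $\sigma$ is $P_\mu P_\nu P_{\lambda^*}$, and \eqref{Triple} proves the first assertion. The second is its value at $t=0$.
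\end{proof}

\subsection{Harder--Narasimhan strata}\label{HN}
For any dimension vector $\alpha$, the space $R=R_\alpha$ is the union of its Harder--Narasimhan strata $S_\beta$, indexed by the sequences $\beta=(\beta^1,\dots,\beta^s)$ of dimension vectors of the successive quotients \cite{Reineke}. The stratum with $s=1$ is $R^{ss}$.

Fix $\beta$ and a decomposition of the underlying spaces into pieces of dimensions $\beta^j$. Let $\tau$ be the cocharacter of $G=G_\alpha$ having weight $-j$ on the $j$-th piece. Decompose
\[
R=R_-\oplus R_0\oplus R_+,\qquad
\mathfrak g=\mathfrak g_-\oplus\mathfrak l\oplus\mathfrak g_+
\]
by the sign of the $\tau$-weight. Put $L_\beta=\prod_jG_{\beta^j}$ and $Z_\beta=\prod_jR^{ss}_{\beta^j}\subset R_0$, and let $P$ be the parabolic subgroup with Lie algebra $\mathfrak l\oplus\mathfrak g_+$. Then
\begin{equation}\label{Stratum}
S_\beta\cong G\times_P(Z_\beta\times R_+).
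\end{equation}
The normal bundle $\mathcal N$ of $S_\beta$, restricted to $Z_\beta$, is the cokernel of an inclusion of vector bundles $\mathfrak g_-\to R_-$. Its rank is denoted by $c_\beta$.

For an equivariant vector bundle $\mathcal E$ on $R$ one has the non-abelian localization formula (cf.\ \cite[Section 2]{Teleman}, \cite{TW})
\begin{equation}\label{Localization}
\chi_G(R,\mathcal E)=\sum_\beta(-1)^{c_\beta}
\chi_{L_\beta}\bigl(Z_\beta,\ \mathcal E\otimes\det\mathcal N\otimes
S^\bullet(\mathcal N\oplus R_+^*)\otimes\Lambda_{-1}\mathfrak g_+^*\bigr).
\end{equation}
The factors arise as follows. The local cohomology sheaf along $S_\beta$ lies in degree $c_\beta$, and its filtration by the order of the pole has the quotients $\mathcal E\otimes\det\mathcal N\otimes S^k\mathcal N$. By \eqref{Stratum}, $G$-invariant cohomology on $S_\beta$ is $P$-equivariant cohomology on $Z_\beta\times R_+$. The projection to $Z_\beta$ contributes $S^\bullet R_+^*$, and the cohomology of $\mathfrak g_+$ contributes $\Lambda_{-1}\mathfrak g_+^*$.

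The cocharacter $\tau$ is central in $L_\beta$ and acts trivially on $Z_\beta$. So only the part of $\tau$-weight zero matters in each term of \eqref{Localization}. This part has finite rank, because $\mathcal N$, $R_+^*$ and $\mathfrak g_+^*$ have negative weights.

\subsection{Passage to the semistable locus}\label{Semistable}

\begin{proposition}\indent\par
\begin{enumerate}
\item If $\sigma(\alpha)=0$ and $N\ge1$, then
$\chi_t(R_\alpha,G_\alpha;\sigma^N)=\chi_t(R^{ss}_\alpha,G_\alpha;\sigma^N)$.
\item For every $\alpha$ one has $\chi_t(R^{ss}_\alpha,G_\alpha;1)=\vol(R^{ss}_\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the equivariant $K$-group of $Z_\beta$ one has $R_-=\mathcal N+\mathfrak g_-$. Therefore
\[
\Omega_t(R,G)|_{Z_\beta}=\Omega_t(Z_\beta,L_\beta)\cdot
\Lambda_{-t}\mathcal N^*\cdot\Lambda_{-t}R_+^*\cdot S_t\mathfrak g_+^* .
\]
Moreover $\det\mathcal N\cdot\Lambda_{-t}\mathcal N^*=\sum_i(-t)^{c_\beta-i}\Lambda^i\mathcal N$. Take $\mathcal E=\Omega_t(R,G)$ in \eqref{Localization}, one power of $t$ at a time. The class which appears in the term indexed by $\beta$ then has only non-positive $\tau$-weights, and its part of weight zero is $(-t)^{c_\beta}\Omega_t(Z_\beta,L_\beta)$.

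If $\sigma(\alpha)=0$, the $\tau$-weight of $\sigma$ is $\sum_{j<s}\sigma(\beta^1+\dots+\beta^j)$. This is negative for $s>1$, since the proper steps of a Harder--Narasimhan filtration have positive slope. So after twisting by $\sigma^N$ all the terms with $s>1$ vanish. This proves (a).

Without the twist one obtains
\[
\chi_t(R,G;1)=\sum_\beta t^{c_\beta}\prod_j\chi_t(R^{ss}_{\beta^j},G_{\beta^j};1).
\]
On the other hand \eqref{Stratum} gives
\[
\vol(R)=\sum_\beta t^{c_\beta}\prod_j\vol(R^{ss}_{\beta^j}).
\]
The left sides agree by \ref{Series}, and (b) follows by induction on $\sum_i\alpha_i$.
\end{proof}

\subsection{Local quivers}\label{Local}
Let $x\in M_\alpha$ be the class of $\bigoplus_vE_v^{\oplus d_v}$, where the $E_v$ are pairwise non-isomorphic stable representations and $d_v\ge1$. The \emph{local quiver} $Q_x$ has the vertices $v$, and $\dim\Ext^1(E_v,E_w)$ arrows from $v$ to $w$. Let $W_x$ be its space of representations of dimension $(d_v)$, and let $H_x=\prod_vGL_{d_v}$.

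By Luna's slice theorem, $\pi$ is isomorphic, \'etale locally near $x$, to the map
\[
G_\alpha\times_{H_x}W_x\to W_x/\!/H_x
\]
near the image of $0$ (cf.\ \cite{LP,AL}). In particular $\pi^{-1}(x)\cong G_\alpha\times_{H_x}W_x^0$ as schemes, where $W^0_x$ is the fiber of $W_x\to W_x/\!/H_x$ through $0$. The ring $\C[W_x]^{H_x}$ is generated by the traces along oriented closed paths \cite{LP}.

If $W$ is an $H_x$-module, the tangent bundle of $G_\alpha\times_{H_x}W$ has the class $W+\mathfrak g_\alpha-\mathfrak h_x$. Hence
\begin{equation}\label{Induced}
\chi_t(G_\alpha\times_{H_x}W,G_\alpha;1)=\chi_t(W,H_x;1).
\end{equation}

\subsection{Digression: multiplicity one}\label{One}
Let $c^\lambda_{\mu\nu}=1$. Then $c^{N\lambda}_{N\mu,N\nu}=1$ for all $N$ by \cite{KTW}. So for the quiver of \ref{Star} the space $M_\alpha$ is a single point $x$, and the invariant section of $\sigma$ vanishes nowhere on $R^{ss}_\alpha$. The quotient $W_x/\!/H_x$ is a point, so $Q_x$ has no oriented cycles and $R^{ss}_\alpha=G_\alpha\times_{H_x}W_x$. Propositions \ref{Star} and \ref{Semistable}, with \eqref{Induced} and \eqref{Acyclic}, give
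\[
f^\lambda_{\mu\nu}(t)=b^{(n)}_\lambda\Big/\prod_v(t)_{d_v}.
\]
This is positive for $-1<t<1$.

\section{Multiplicity two}\label{Line}

In \ref{Cycles}--\ref{Main} it is assumed that $c^\lambda_{\mu\nu}=2$, and $Q,\alpha,\sigma$ are as in \ref{Star}.

\subsection{The cycle of a point}\label{Cycles}
By the theorem of Ikenmeyer and Sherman \cite{Ikenmeyer,Sherman}, the equality $c^\lambda_{\mu\nu}=2$ implies $c^{N\lambda}_{N\mu,N\nu}=N+1$ for all $N$. Two linearly independent elements of degree one in a graded $\C$-domain are algebraically independent. So $\bigoplus_N(\C[R_\alpha]\otimes\sigma^N)^{G_\alpha}$ is a polynomial ring on two generators of degree one. Thus $M_\alpha=\mathbb P^1$, and $\sigma=\pi^*\mathcal O(1)$ on $R^{ss}_\alpha$.

\begin{proposition}\indent\par
\begin{enumerate}
\item For each $x\in M_\alpha$ the quiver $Q_x$ has exactly one simple oriented cycle $C_x$ (possibly a loop), and $d_v=1$ for some $v\in C_x$. The ring $\C[W_x]^{H_x}$ is generated by the trace $\varphi_x$ along $C_x$.
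\item Write the polystable representation of class $x$ as $D_x\oplus F_x$, where $D_x=\bigoplus_{v\in C_x}E_v$. Then $F=F_x$ and $\delta=\dim D_x$ do not depend on $x$, and $D\mapsto D\oplus F$ is an isomorphism $M_\delta\to M_\alpha$.
\item The length $k_x$ of $C_x$ equals $1$ for all but finitely many $x$. The vector $\delta$ is a Schur root with $\langle\delta,\delta\rangle=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The quotient $W_x/\!/H_x$ has dimension one, so an oriented cycle exists. The traces along two different simple cycles are algebraically independent, as one sees on representations supported on one line in each vertex space. If $d_v\ge2$ all along a simple cycle, then the traces along it and along its square are algebraically independent. This proves the first assertion. Every closed path is now a power of $C_x$. Computing at a vertex with $d_v=1$ shows that its trace is a power of $\varphi_x$.

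(b), (c) Fix $x$ and let $\delta_x=\dim D_x$. By (a), the stable summands of $F_x$ have no self-extensions. Also by (a), the local quiver of $D_x$ is the cycle $C_x$ with no further arrows, and all its dimensions are $1$. A representation of this cycle with non-zero arrows has a closed orbit and scalar stabilizer. By \ref{Local}, $M_{\delta_x}$ is therefore an irreducible projective curve, all but finitely many of whose points are stable. A stable point $D$ has $\dim\Ext^1(D,D)=1$.

The morphism $M_{\delta_x}\to M_\alpha$, $D\mapsto D\oplus F_x$, is injective by the Krull--Schmidt theorem. It is thus a bijection onto $\mathbb P^1$, hence an isomorphism. So $F_x$ is the sum of the summands without self-extensions of a general polystable representation, and it does not depend on $x$. Finally, $k_x=1$ exactly when $D_x$ is stable, and then $\Hom(D_x,D_x)$ and $\Ext^1(D_x,D_x)$ are one-dimensional.
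\end{proof}

A point $x$ is called \emph{special} if $k_x\ge2$. Let $m_1,m_2,\dots$ be the multiplicities of the stable summands of $F$, and put
\[
B=\prod_j\frac1{(t)_{m_j}},\qquad A_x=\prod_{v\in C_x}\frac1{1-t^{d_v}} .
\]
Then $\prod_v(t)_{d_v}^{-1}=BA_x$, the product being over all vertices of $Q_x$. At a non-special point $A_x=(1-t)^{-1}$.

\subsection{Summation over the fibers}\label{Sum}

\begin{proposition}
For every $N\ge0$
\[
\chi_t(R^{ss}_\alpha,G_\alpha;\sigma^N)=
B\Biggl(N+\frac{1+t}{1-t}+\sum_{x\ \mathrm{special}}\Bigl(A_x-\frac1{1-t}\Bigr)\Biggr).
\]
\end{proposition}

\begin{proof}
Consider first a single fiber. Choose a non-zero vector at a vertex of $C_x$ of dimension one, and carry it around the cycle. One has $\varphi_x\ne0$ if and only if its image is non-zero at every step. So
\[
[\{\varphi_x\ne0\}]=[W_x]\prod_{v\in C_x}(1-t^{d_v}).
\]
Since $\dim W_x-\dim H_x=\dim R_\alpha-\dim G_\alpha$, it follows from \ref{Local} that
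\begin{equation}\label{Fiber}
\vol(\pi^{-1}(x))=BA_x(1-A_x^{-1})=B(A_x-1).
\end{equation}

Next let $U$ be the set of non-special points, and let $y\in U$. The quiver $Q_y$ is determined by the Euler form, so it is the same for all $y\in U$. Without its loop it has no oriented cycles. Number its vertices so that $\Ext^1(E_i,E_j)=0$ for $i<j$. One of the $E_i$ is $D_y$, which has multiplicity one, and the others have no self-extensions. Hence a representation in $\pi^{-1}(y)$ has a filtration whose successive quotients, from the bottom up, are $E_1^{\oplus d_1},E_2^{\oplus d_2},\dots$. The filtration is unique, since there are no non-zero maps between different $E_i$. This yields a bijective morphism
\[
G_\alpha\times_P\bigl(R^{st}_\delta\times O\times\mathbb A^a\bigr)\to\pi^{-1}(U).
\]
Here $P$ is the stabilizer of a flag, $R_\delta^{st}$ is the stable locus, $O$ is the product of the orbits of the isotypic summands of $F$, and $\mathbb A^a$ is the space of off-diagonal blocks. Replacing $R_\delta^{st}$ with the orbit of $D_y$ gives $\pi^{-1}(y)$.

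The map $R_\delta^{st}\to U$ is a principal $G_\delta/\C^*$-bundle over a curve, so it is Zariski locally trivial by Tsen's theorem. Therefore $\vol(\pi^{-1}(U))=[U]\vol(\pi^{-1}(y))$. If there are $s$ special points, \eqref{Fiber} gives
\[
\vol(R^{ss}_\alpha)=(t^{-1}+1-s)\frac{Bt}{1-t}+B\sum_{x\ \mathrm{special}}(A_x-1).
\]
By Proposition \ref{Semistable}(b) this is the assertion for $N=0$.

It remains to show that raising $N$ by one adds $B$. For $y\in U$ the function $\varphi_y$ is the linear coordinate given by the loop. So $W_y^0$ is the space of representations of a quiver without oriented cycles, and $X=\pi^{-1}(y)$ is smooth. It is the zero scheme on $R^{ss}_\alpha$ of an invariant section of $\sigma$. A second invariant section trivializes $\sigma|_X$, which is also the normal bundle of $X$. Consequently
\[
\Omega_t(R^{ss}_\alpha,G_\alpha)|_X=(1-t)\,\Omega_t(X,G_\alpha).
\]
The exact sequence $0\to\sigma^{N}\to\sigma^{N+1}\to\mathcal O_X\to0$ shows that the increment is $(1-t)\chi_t(X,G_\alpha;1)$. By \eqref{Induced} and \eqref{Acyclic} this equals $(1-t)BA_y=B$.
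\end{proof}

\subsection{The number of special points}\label{Three}
Let $\SI(\delta)\subset\C[R_\delta]$ be the ring spanned by the semi-invariants of $G_\delta$. Paquette and Weyman \cite{PW} proved that if $\delta$ is an isotropic Schur root of a quiver without oriented cycles, then $\SI(\delta)$ is a polynomial ring or the coordinate ring of a hypersurface.

\begin{proposition}
There are at most three special points.
\end{proposition}

\begin{proof}
A general point of $R_\delta$ is stable, so the field of invariant rational functions on $R_\delta$ is the function field of $M_\delta=\mathbb P^1$. Write a generator of this field as $g/h$ with coprime polynomials $g,h$. They are semi-invariants of the same weight. Let $p_x$ be the member of the pencil spanned by $g,h$ which corresponds to $x\in\mathbb P^1$. The $p_x$ are non-constant and pairwise coprime.

By \ref{Local}, the fiber of $R_\delta^{ss}\to M_\delta$ over $x$ is induced from the union of the $k_x$ coordinate hyperplanes in $\C^{k_x}$. So it has $k_x$ irreducible components of codimension one, and their equations divide $p_x$. Thus $p_x$ is reducible when $x$ is special. Let $\mathcal P$ be the set of the prime factors, up to scalars, of the $p_x$ with $x$ special. They are semi-invariants, because $G_\delta$ is connected.

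Each $p\in\mathcal P$ spans its weight space. Otherwise there would be a non-constant invariant function $p/p'$. It would be a quotient of two coprime binary forms in $g,h$ of positive degree, so some $p_y$ would divide $p$. This is impossible, as $p$ is a proper divisor of one member of the pencil and is coprime to the others.

Let $\mathfrak m\subset\SI(\delta)$ be the ideal spanned by the semi-invariants of non-zero weight. The elements of $\mathcal P$ have distinct weights, span their weight spaces, and are not products. Hence they are linearly independent in $\mathfrak m/\mathfrak m^2$, and they form part of a set of $\dim\mathfrak m/\mathfrak m^2$ generators of $\SI(\delta)$.

Let $x_1,\dots,x_s$ be the special points, $s\ge2$. For $i\ge3$ the polynomial $p_{x_i}$ is a linear combination of $p_{x_1}$ and $p_{x_2}$. Remove from the set of generators one prime factor of each such $p_{x_i}$. The removed elements are algebraic over the field generated by the rest. Therefore
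\[
\dim\SI(\delta)\le\dim\mathfrak m/\mathfrak m^2-(s-2).
\]
The theorem of Paquette and Weyman gives $\dim\mathfrak m/\mathfrak m^2\le\dim\SI(\delta)+1$. So $s\le3$.
\end{proof}

\subsection{The lengths of the cycles}\label{Lengths}

\begin{proposition}
If there are three special points, with cycles of lengths $k_1\le k_2\le k_3$, then $k_1=2$, $k_2\le3$ and $k_3\le5$.
\end{proposition}

\begin{proof}
For a special point $x$ and $v\in C_x$ let $\varepsilon_v=\dim E_v$. This is a real root. Since $\delta=\sum_{v\in C_x}\varepsilon_v$ and the only arrows among these vertices are those of the cycle,
\begin{equation}\label{Defect}
\langle\varepsilon_v,\delta\rangle=\langle\delta,\varepsilon_v\rangle=0 .
\end{equation}

Let $y\ne x$ be another special point. Suppose that a summand $E_v$ of $D_x$ is not a summand of $D_y$. Its Euler products with the summands of $D_y$, taken in either order, are non-positive, and by \eqref{Defect} their sum is zero. So all the corresponding extension groups vanish. Such an $E_v$ exists, because $D_x\not\cong D_y$. Its neighbors on $C_x$ cannot be summands of $D_y$, and by going around the cycle one finds that $D_x$ and $D_y$ have no common summand. Thus the vectors $\varepsilon_v$ of different special points are orthogonal for the Euler form.

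Omit one vertex from each of the three cycles, and let $\mathcal L\subset\Z^I$ be spanned by the remaining $\varepsilon_v$. In this basis the Euler form on $\mathcal L$ is unitriangular. Hence $\Z^I=\mathcal L\oplus\mathcal L^\perp$, where $\mathcal L^\perp=\{\beta\mid\langle\mathcal L,\beta\rangle=0\}$. The vector $\delta$ lies in $\mathcal L^\perp$, and it is indivisible, being an isotropic Schur root \cite[Theorem 3.8]{Schofield}. So $\mathcal L\oplus\Z\delta$ is a direct summand of $\Z^I$. With the symmetric form, $\mathcal L$ is the root lattice of type $A_{k_1-1}+A_{k_2-1}+A_{k_3-1}$.

By \cite[Proposition 5.7]{Kac}, some element $w$ of the Weyl group takes $\delta$ to the minimal imaginary root $\delta_0$ of a Euclidean subgraph $\Gamma$ of $Q$. As $Q$ is a star with at most three legs, $\Gamma$ has type $\tilde E_m$ with $m=6$, $7$ or $8$.

Each root $w\varepsilon_v$ is supported on $\Gamma$. Indeed, $(\delta_0,\cdot\,)$ is negative on the simple roots outside $\Gamma$ that are adjacent to $\Gamma$, and zero on all other simple roots. By \eqref{Defect}, the support of $w\varepsilon_v$ contains none of these adjacent vertices. Being connected, it is either contained in $\Gamma$ or separated from $\Gamma$. In the second case $\delta_0-w\varepsilon_v$ would have disconnected support. But $\delta-\varepsilon_v$ is a root, since it is the sum of a chain of real roots of type $A$.

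It follows that $\mathcal L$ embeds as a direct summand in $\Z^\Gamma/\Z\delta_0$, the root lattice of $E_m$. The roots of $E_m$ in the rational span of $\mathcal L$ form a parabolic subsystem, and they are exactly the vectors of norm $2$ in $\mathcal L$. So $A_{k_1-1}+A_{k_2-1}+A_{k_3-1}$ is a subdiagram of the Dynkin diagram $E_8$. The subdiagrams of $E_8$ with exactly three components, all of type $A$, are $2A_1+A_r$ and $A_1+A_2+A_r$ with $r\le4$.
\end{proof}

\subsection{The main theorem}\label{Main}

\begin{theorem}
Let $\lambda,\mu,\nu$ be partitions of length at most $n$ with $c^\lambda_{\mu\nu}=2$. There are positive integers $m_j$ and three sequences $(d_{i1},\dots,d_{ik_i})$, $i=1,2,3$, of positive integers such that for all $N\ge1$
\[
f^{N\lambda}_{N\mu,N\nu}(t)=\frac{b^{(n)}_\lambda}{\prod_j(t)_{m_j}}
\Biggl(N-1-\frac1{1-t}+\sum_{i=1}^3\prod_{a=1}^{k_i}\frac1{1-t^{d_{ia}}}\Biggr).
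\]
Each of the three sequences contains $1$. If they are ordered so that $k_1\le k_2\le k_3$, then either $k_1=1$, or $k_1=2$, $k_2\le3$ and $k_3\le5$.
\end{theorem}

\begin{proof}
By Proposition \ref{Three} there is a set of three points of $M_\alpha$ containing all the special ones. Take for the three sequences the dimensions $d_v$ along the cycles of these points. In Proposition \ref{Sum} the sum may be taken over these three points, since a non-special point contributes zero. As
\[
\frac{1+t}{1-t}-\frac3{1-t}=-1-\frac1{1-t},
\]
the formula follows from Propositions \ref{Star}, \ref{Semistable}(a) and \ref{Sum}. The other assertions are Propositions \ref{Cycles}(a) and \ref{Lengths}.
\end{proof}

\subsection{Euclidean quivers}\label{Examples}
Consider the following triples, with $n=3$, $4$ and $6$ respectively.
\[
\begin{array}{c|c|c|c|c}
\lambda&\mu&\nu&Q&(k_1,k_2,k_3)\\ \hline
(3,2,1)&(2,1)&(2,1)&\tilde E_6&(2,3,3)\\
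(4,3,2,1)&(3,2,1)&(2,2)&\tilde E_7&(2,3,4)\\
(6,5,4,3,2,1)&(4,4,2,2)&(3,3,3)&\tilde E_8&(2,3,5)
\end{array}
\]

\begin{proposition}
The structure constants of these triples are, in the same order,
\[
(1+t)(2-t),\qquad 2-2t^2+t^3,\qquad (1-t)(2-t)(1-t^2+t^3).
\]
\end{proposition}

\begin{proof}
In the first two cases $\lambda/\mu$ consists of isolated boxes. So $c^\lambda_{\mu\nu}$ is the number of standard tableaux of shape $\nu$, which is $2$. In the third case $\lambda/\nu$ is a disjoint union of two copies of $(3,2,1)$, so $c^\lambda_{\mu\nu}=c^{(4,4,2,2)}_{(3,2,1),(3,2,1)}$. By duality of $GL_4$-modules this is the coefficient of the second triple.

In each case the construction of \ref{Star} produces the Euclidean quiver shown in the table. The vector $\alpha$ is its minimal imaginary root, and $\sigma(\beta)=\langle\beta,\alpha\rangle$. For instance, in the third case the legs are $6\to4\to2$, $6\to3$ and $6\to5\to\dots\to1$. The components of $\sigma$ on them are $2$, $3$ and $1$, and the central component is $-6=6-4-3-5$.

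Thus $-\sigma$ is the defect. The semistable representations of slope zero are the regular ones, and the stable ones are the simple regular representations. By \cite{DR} there are three non-homogeneous tubes, with the ranks $k_1,k_2,k_3$ listed in the table, and the dimension vectors of the simple regular representations in any tube add up to $\alpha$. So $F=0$, the special points correspond to these three tubes, and all $d_{ia}$ equal $1$. Put $u=1-t$. Since $b^{(n)}_\lambda=u^n$, Theorem \ref{Main} gives
\[
f^\lambda_{\mu\nu}(t)=u^n\bigl(u^{-k_1}+u^{-k_2}+u^{-k_3}-u^{-1}\bigr).
\]
The three values are $2+u-u^2$, $1+u+u^2-u^3$ and $u(1+u^2+u^3-u^4)$. These are the polynomials in the statement.
\end{proof}

\subsection{Corollary}\label{Cor}

\begin{proposition}\indent\par
\begin{enumerate}
\item Let $-1\le t\le1$. The inequality $f^\lambda_{\mu\nu}(t)\ge0$ holds for all triples with $c^\lambda_{\mu\nu}\le2$ if and only if $t\ge t_0$. It is strict if $c^\lambda_{\mu\nu}\in\{1,2\}$ and $t_0<t<1$.
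\item If $c^\lambda_{\mu\nu}=2$ and $N\ge2$, then $f^{N\lambda}_{N\mu,N\nu}(t)>0$ for $-1<t<1$.
\item There is an open subset of $(-1,1)^2$, containing $\{0\}\times(-1,t_0)$ and $(-1,t_0)\times\{0\}$, at each point of which some Macdonald structure constant is negative.
\end{enumerate}
\end{proposition}

\begin{proof}
The third polynomial in Proposition \ref{Examples} is negative for $-1\le t<t_0$, which proves the necessity in (a).

If $c^\lambda_{\mu\nu}=0$, then $f^\lambda_{\mu\nu}=0$ by Hall's theorem \cite[II.4, III.3]{Macdonald}. The case $c^\lambda_{\mu\nu}=1$ is \ref{One}. Let $c^\lambda_{\mu\nu}=2$ and $-1<t<1$, and put $u=1-t$. In Theorem \ref{Main} the factor in front is positive, and so are the three products, which will be denoted by $A_1,A_2,A_3$. If $t\ge0$ or $k_1=1$, then $A_1\ge u^{-1}$, because the first sequence contains $1$. The constant is then positive for all $N\ge1$.

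Now let $t<0$, so that $1<u<2$. For $N\ge2$ one has $N-1>u^{-1}$, which completes the proof of (b). For $N=1$ and $k_1=2$ use the inequality $0<1-t^d\le u$. It gives $A_i\ge u^{-k_i}$, and hence
\[
A_1+A_2+A_3-u^{-1}\ \ge\ u^{-2}+u^{-3}+u^{-5}-u^{-1}
=\frac{(2-t)(1-t^2+t^3)}{u^5}.
\]
The right side is positive for $t>t_0$. The endpoints $t_0$ and $1$ follow by continuity, and (a) is proved.

The constants $f^\lambda_{\mu\nu}(q,t)$ are continuous on $(-1,1)^2$, and $f^\lambda_{\mu\nu}(0,t)=f^\lambda_{\mu\nu}(t)$. On this square $f^\lambda_{\mu\nu}(q,t)$ is a positive multiple of $f^{\lambda'}_{\mu'\nu'}(t,q)$, where the primes denote conjugate partitions \cite[VI.7]{Macdonald}. So the third triple of \ref{Examples} and its conjugate prove (c).
\end{proof}

\begin{remark}
The number $-1/t_0=1.3247\ldots$ is the real root of $z^3=z+1$. By (a), a Hall polynomial with leading coefficient $1$ or $2$ has no real zero smaller than $1/t_0$. The Hall polynomial of the $\tilde E_8$ triple vanishes at $1/t_0$.
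\end{remark}

\appendix

\section{Another computation of the $\tilde E_7$ constant}

\subsection{The Pieri rule}
Let $e_r=P_{(1^r)}$ be the elementary symmetric function. By \cite[III.3]{Macdonald}, the coefficient of $P_\kappa$ in $P_\eta e_r$ is zero unless $\kappa/\eta$ is a vertical strip with $r$ boxes. In that case it is the product of Gaussian binomial coefficients
\[
\prod_{i\ge1}\genfrac{[}{]}{0pt}{}{\kappa'_i-\kappa'_{i+1}}{\kappa'_i-\eta'_i}_t .
\]
In particular
\begin{align*}
e_3e_1&=P_{(2,1,1)}+(1+t+t^2+t^3)\,e_4,\\
e_2^2&=P_{(2,2)}+(1+t)P_{(2,1,1)}+(1+t+2t^2+t^3+t^4)\,e_4 .
\end{align*}

\subsection{The computation}
Let $\ell(F)$ be the coefficient of $P_{(4,3,2,1)}$ in $P_{(3,2,1)}F$. To find $\ell(e_re_{4-r})$, first add one box to each row in a subset $J\subset\{1,2,3,4\}$ of size $r$, and then one box to each of the other rows. The first step has a factor $1+t$ for each $i\in\{1,2,3\}$ with $i\notin J$ and $i+1\in J$, since these are the pairs of rows that become equal. The second step has coefficient $1$. Hence
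\[
\ell(e_4)=1,\qquad \ell(e_1e_3)=1+3(1+t),\qquad \ell(e_2^2)=1+4(1+t)+(1+t)^2 .
\]
It follows that $\ell(P_{(2,1,1)})=3+2t-t^2-t^3$, and
\begin{align*}
\ell(P_{(2,2)})&=(6+6t+t^2)-(1+t)(3+2t-t^2-t^3)-(1+t+2t^2+t^3+t^4)\\
&=2-2t^2+t^3,
\end{align*}
in agreement with Proposition \ref{Examples}. At $t=-9/10$ this equals $-349/1000$.

\end{document}
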